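# Deriving the dynamics of *Sargassum* rafts' centers of mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eBOMB model describes a raft of *Sargassum* as $N$ floating inertial clumps joined by springs of natural length $L$. Equations for the raft's center of mass have so far been fitted to simulations, using Long Short-Term Memory (LSTM) networks and Sparse Identification of Nonlinear Dynamics (SINDy). Here the equation is derived for fully connected rafts. The center of mass moves with the single-clump velocity averaged, with an explicit weight, over a disk of radius $\pi L/4$. This law has no adjustable parameter and holds in any smooth unsteady flow, with or without wind. The raft need not be small compared with the flow. Apart from an exponentially small effect of the spring cutoff, we prove that the trajectory error is $O(1/N)$ for elastically relaxed rafts, and that this order is sharp. For unrelaxed cohesive rafts the error still tends to zero, outside a set of initial conditions of superexponentially small volume. The two learned model classes cannot reproduce this limit, however they are trained.

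> Seaweed rafts can be as large as the flow features that carry them, so their drift depends on their shape. When all the clumps of a raft interact, the springs select one shape and restore it faster than the ocean can distort it. We use this to reduce $2N$ equations of motion to two, with proven error bounds.

## I. Introduction

The Maxey–Riley equation for inertial particles [1] has been adapted to objects floating on the ocean [2], to elastic networks of such objects [3], and to networks with breakable links. The last of these is the *eBOMB model* of *Sargassum* rafts [4].

Forecasts and connectivity studies mainly require a raft's center of mass. Beron-Vera and Bonner [5] noted that no law for it had been derived, and learned approximate ones with LSTM networks and SINDy. These worked best for fully connected rafts, for which SINDy selected a combination of the ocean velocity and its average over a square window. Later work learned transport corrections from drifter observations [6]. None of these models comes with an error bound.

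In this paper we derive the law for fully connected rafts, drawing on several earlier ideas. The equilibrium density that enters the law was found by Buja, Logan, Reeds and Shepp [7] in multidimensional scaling, and reappears in aggregation theory [8,9]. Unforced flows with the same repulsive kernel, including the absence of collisions, are studied by Rosenzweig, Slepčev and Wang [10]. Our closure estimate adapts the transport method for log-gases [11] and the commutator estimates of mean-field theory [12]. Our use of phase-space volume is a finite-particle analogue of the entropy argument of Cozzi and Santambrogio [13]. What is new is the reduction theorem for the forced $N$-clump system. It does not follow from a mean-field limit, because the elastic relaxation rate diverges with $N$, and the springs have equilibria that lead to different laws.

Section II recalls the model. Section III states the theorem, which is proved for relaxed rafts in Sec. III A and for unrelaxed ones in Sec. III B. Section IV compares the law with the learned models, and Sec. V concludes. The Appendix proves a geometric lemma.

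## II. The motion of fully connected rafts

Let $\mathbf v$ be the ocean velocity, $\omega$ its vorticity, $\mathbf w$ the wind, and $f$ the Coriolis parameter. With windage $\alpha$, Stokes time $\tau$, and air-exposure parameter $R$, an isolated clump moves on the plane with velocity $\mathbf b:=\mathbf u+\tau\mathbf u_\tau$, where $\mathbf u:=(1-\alpha)\mathbf v+\alpha\mathbf w$ and

$$\mathbf u_\tau:=R\frac{D\mathbf v}{Dt}+R\left(f+\tfrac13\omega\right)\mathbf v^\perp-\frac{D\mathbf u}{Dt}-\left(f+\tfrac13R\omega\right)\mathbf u^\perp .$$

We assume only that $\mathbf b$ and all its spatial derivatives are continuous and bounded on $\mathbb R^2\times[0,T]$.

Write $\mathbf x_{ij}:=\mathbf x_i-\mathbf x_j$ and $\hat{\mathbf z}:=\mathbf z/|\mathbf z|$, with $\hat{\mathbf 0}:=\mathbf 0$. A fully connected raft, as in datasets **A** and **B** of Ref. [5], obeys

$$\dot{\mathbf x}_i=\mathbf b(\mathbf x_i,t)-\tau\sum_{j}k(|\mathbf x_{ij}|)(|\mathbf x_{ij}|-L)\hat{\mathbf x}_{ij},\qquad k(r):=\frac{A}{e^{(r-2L)/\Delta}+1}.\tag{II.1}$$

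Here $A$ is the stiffness and $\Delta$ is the width of the cutoff at distance $2L$. The center of mass $\mathbf x_{\rm CM}$ satisfies the unclosed equation

$$\dot{\mathbf x}_{\rm CM}=\frac1N\sum_i\mathbf b(\mathbf x_i,t).\tag{II.2}$$

We measure the elastic state of a raft by its *stress* and its *excess energy*,

$$S:=\frac1{N^2}\sum_{i,j}\left(\frac{|\mathbf x_{ij}|}{L}-1\right)^2,\qquad \mathcal E:=\frac14\left(S-1+\frac{\pi^2}{12}\right).$$

Given $\eta\in(0,\frac13)$, we call a raft *cohesive* if its clumps are distinct, its diameter is at most $(2-\eta)L$, and $S\le\frac13-\eta$. The thresholds $2L$ and $\frac13$ are the diameter and stress of a uniform straight raft that reaches the cutoff. For example, a fine grid filling a square with side between $L$ and $1.4L$ is cohesive for small $\eta$.

## III. Deriving the center of mass dynamics

Put $r_*:=\pi L/4$. The law is

$$\boxed{\ \dot{\mathbf X}=\mathbf f_{\rm CM}(\mathbf X,t):=\int_{|\mathbf y|<r_*}\frac{\mathbf b(\mathbf X+\mathbf y,t)}{2\pi r_*\sqrt{r_*^2-|\mathbf y|^2}}\,d\mathbf y .\ }\tag{III.1}$$

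Solve it from $\mathbf X(0)=\mathbf x_{\rm CM}(0)$, and let $\mathrm{err}:=\max_{0\le t\le T}|\mathbf x_{\rm CM}(t)-\mathbf X(t)|$. This also bounds the Fréchet distance used in Ref. [5].

**Theorem.** *Fix $\mathbf b$, $T$, $L$, $\tau A>0$ and $\eta$. There are constants $C,c,N_0,\Delta_0>0$ such that the following holds for all $N\ge N_0$ and $\Delta\le\Delta_0$.*

*(a) Every initially cohesive raft satisfies*

$$\mathrm{err}\le C\left(\mathcal E(0)+N^{-1}+e^{-cL/\Delta}\right).$$

*(b) Consider the cohesive initial conditions with $\mathbf x_{\rm CM}(0)$ in a given disk of radius $L$. Outside a subset of volume at most $L^{2N}\exp(-cN^2/\log N)$ in $\mathbb R^{2N}$,*

$$\mathrm{err}\le C\left((\log N)^{-1/8}+e^{-cL/\Delta}\right).$$

We call a raft *relaxed* if $\mathcal E=O(1/N)$. Clumps drawn independently from the weight in (III.1) have mean excess energy $\pi^2/(48N)$. For them, part (a) gives order $N^{-1}$, although the sampling error in the initial velocity is of order $N^{-1/2}$.

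Part (b) needs no such preparation. It applies, with probability tending to one, to the square grids above after each clump is displaced uniformly at random within a distance as small as $LN^{-10}$.

From now on we take $L=1$ in the proofs. The symbol $\lesssim$ denotes inequality up to a constant independent of $N$, $\Delta$ and the raft.

### A. The elastic energy approach

Let $\mathbf y_i:=\mathbf x_i-\mathbf x_{\rm CM}$ and $\mu:=N^{-1}\sum_i\delta_{\mathbf y_i}$. Let $\rho$ be the weight in (III.1), and put $\nu:=\mu-\rho$. We write $\operatorname{avg}$ for the mean over clumps, $\mathbf e_\theta:=(\cos\theta,\sin\theta)$, and $\langle\cdot\rangle_\theta$ for the mean over $\theta$.

Compactly supported measures of total mass zero carry the classical Hilbert norm

$$\|\nu\|^2:=-\iint|\mathbf x-\mathbf y|\,d\nu\,d\nu=\frac1{2\pi}\int\frac{|\mathcal F\nu(\boldsymbol\xi)|^2}{|\boldsymbol\xi|^3}\,d\boldsymbol\xi ,$$

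where $\mathcal F$ is the Fourier transform. It controls the Sobolev $H^{-3/2}$ norm. The first lemma restates the minimality of $\rho$ [7] in the form we need.

**Lemma 1.** *Let $\zeta(\mathbf x):=\langle(|\mathbf x\cdot\mathbf e_\theta|-r_*)_+^2\rangle_\theta$. Then*

$$\int|\mathbf x-\mathbf y|\,d\rho(\mathbf y)=\tfrac12|\mathbf x|^2+r_*^2-\zeta(\mathbf x),\qquad \mathcal E=\int\zeta\,d\mu+\tfrac12\|\nu\|^2.\tag{III.2}$$

*Moreover, $\zeta=0$ for $|\mathbf x|\le r_*$, and $\zeta\gtrsim(|\mathbf x|-r_*)^{5/2}$ for $r_*\le|\mathbf x|\le2$.*

*Proof.* The measure $\rho$ is the vertical projection of the uniform distribution on a sphere of radius $r_*$. By Archimedes' theorem, $\mathbf y\cdot\mathbf e_\theta$ is uniform on $[-r_*,r_*]$ under $\rho$. Hence

$$2r_*\int|s-\mathbf y\cdot\mathbf e_\theta|\,d\rho=s^2+r_*^2-(|s|-r_*)_+^2.$$

Since $|\mathbf z|=2r_*\langle|\mathbf z\cdot\mathbf e_\theta|\rangle_\theta$, averaging gives the first identity. The second follows by inserting $\mu=\rho+\nu$ in

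$$\mathcal E=\tfrac12\int|\mathbf y|^2d\mu-\tfrac12\iint|\mathbf x-\mathbf y|\,d\mu\,d\mu+\tfrac13r_*^2\tag{III.3}$$

and using $\int|\mathbf y|^2d\rho=\frac23r_*^2$. Finally, if $|\mathbf x|=r_*+d\le2$, then $\mathbf x\cdot\mathbf e_\theta\ge r_*+d/2$ on an arc of length $\sqrt{2d}$. ∎

Next we separate out the cutoff. Put $\eta':=\eta^2/200$, $\epsilon:=e^{-\eta'/(2\Delta)}$, and $\kappa:=N\tau k(0)$, which is comparable to $N$. Equation (II.1) becomes

$$\dot{\mathbf x}_i=\mathbf b(\mathbf x_i,t)-\kappa\mathbf G_i,\qquad \mathbf G_i:=\mathbf g_i+\frac1N\sum_j\mathbf m(\mathbf y_{ij}),\qquad \mathbf g_i:=\mathbf y_i-\frac1N\sum_j\hat{\mathbf y}_{ij},\tag{III.4}$$

where $\mathbf m(\mathbf z):=(k(|\mathbf z|)/k(0)-1)(\mathbf z-\hat{\mathbf z})$ is a gradient field.

The function $k/k(0)-1$ vanishes at $0$, and its $C^3$ norm on $[0,2-\eta']$ is $O(\Delta^{-3}e^{-\eta'/\Delta})$. For small $\Delta$, therefore, $\mathbf m$, $\nabla\mathbf m$ and the Lipschitz constant of $\nabla\mathbf m$ are at most $\epsilon$ on $|\mathbf z|\le2-\eta'$. We set $D:=\operatorname{avg}|\mathbf G_i|^2$.

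**Lemma 2.** *For large $N$ and small $\Delta$, an initially cohesive raft has no collisions and keeps a diameter below $2-\eta'$ on $[0,T]$. For $0\le s\le t\le T$,*

$$\mathcal E(t)+\frac\kappa2\int_s^tD\,dt'\le\mathcal E(s)+2\epsilon+\frac C\kappa .\tag{III.5}$$

*Proof.* We work up to the first time the diameter reaches $2-\eta'$. The map $\mathbf z\mapsto\hat{\mathbf z}$ is monotone, so

$$\tfrac{d}{dt}|\mathbf x_{ij}|\ge-(\|\nabla\mathbf b\|_\infty+2\kappa)|\mathbf x_{ij}|.$$

This excludes collisions.

Adding the potential of $\mathbf m$ to $\mathcal E$ gives an energy $\tilde{\mathcal E}$ with $|\tilde{\mathcal E}-\mathcal E|\le\epsilon$ and $\partial\tilde{\mathcal E}/\partial\mathbf x_i=\mathbf G_i/N$. Then

$$\dot{\tilde{\mathcal E}}=\operatorname{avg}\mathbf G_i\cdot\mathbf b(\mathbf x_i,t)-\kappa D\le-\frac\kappa2D+\frac{\|\mathbf b\|_\infty^2}{2\kappa}.$$

This proves (III.5) on the interval considered, and shows that $S\le\frac13-\frac\eta2$ there.

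A centered distribution on a line, with quantile function $Q$, has stress

$$\tfrac13+2\int_0^1(Q(u)-2u+1)^2du\ge\tfrac13 .$$

Project the raft onto any line, and let $\sigma^2$ be its variance across that line. Minkowski's inequality gives $\sqrt S\ge3^{-1/2}-\sqrt2\,\sigma$. Hence $\sigma^2\ge3\eta^2/32\ge16\eta'$.

Suppose the diameter reaches $d=2-\eta'$ at the pair $i,j$. Choose axes with $\mathbf x_j=(0,0)$ and $\mathbf x_i=(d,0)$. Every clump $\mathbf x_l=(\xi,h)$ has $0\le\xi\le d$ and $|h|\le2$, so

$$\hat{\mathbf x}_{ij}\cdot(\hat{\mathbf x}_{il}-\hat{\mathbf x}_{jl})\le\frac{2d}{\sqrt{d^2+h^2}}\le2-\frac{h^2}8 .$$

The mean over $l$ is at most $2-2\eta'$. Thus $\frac d{dt}|\mathbf x_{ij}|\le2\|\mathbf b\|_\infty-\kappa(\eta'-2\epsilon)<0$, which is impossible at a first contact. ∎

Lemma 1 bounds the error of replacing $\mu$ by $\rho$ in (II.2) by $O(\sqrt{\mathcal E})$. Near mechanical balance, the square root can be removed.

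**Lemma 3.** *There is an integer $M$ such that, for every smooth $\phi$ and every raft of diameter at most $2$,*

$$\left|\int\phi\,d\nu\right|\lesssim\|\phi\|_{C^M}\left(\mathcal E+\operatorname{avg}|\mathbf g_i|\right).$$

*Proof.* For a smooth vector field $\boldsymbol\psi$, put $\mathbf z:=\mathbf x-\mathbf y$ and

$$K(\mathbf x,\mathbf y):=(\boldsymbol\psi(\mathbf x)-\boldsymbol\psi(\mathbf y))\cdot(\mathbf z-\hat{\mathbf z}),\qquad \Xi(\mathbf x):=\int K(\mathbf x,\mathbf y)\,d\rho(\mathbf y).$$

By (III.2), $\int(\mathbf z-\hat{\mathbf z})\,d\rho(\mathbf y)=\nabla\zeta(\mathbf x)$ vanishes on the disk $|\mathbf x|\le r_*$. Hence $\iint K\,d\rho\,d\rho=0$, and the symmetry of $K$ gives

$$\operatorname{avg}\boldsymbol\psi(\mathbf y_i)\cdot\mathbf g_i=\tfrac12\iint K\,d\mu\,d\mu=\int\Xi\,d\nu+\tfrac12\iint K\,d\nu\,d\nu .\tag{III.6}$$

We show that the last term is $O(\mathcal E)$, and then choose $\boldsymbol\psi$ so that $\Xi$ reproduces $\phi$.

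*The quadratic term.* We have

$$K=\sum_{a,b}\Psi_{ab}(\mathbf x,\mathbf y)\left(z_az_b-\frac{z_az_b}{|\mathbf z|}\right),\qquad \Psi_{ab}:=\int_0^1\partial_b\psi_a(\mathbf y+t\mathbf z)\,dt .$$

Cut off both factors smoothly outside the relevant bounded sets. The second factor is smooth apart from a singularity homogeneous of degree one, so its Fourier transform is $O((1+|\boldsymbol\xi|)^{-3})$. It therefore defines a bounded bilinear form on $H^{-3/2}$.

Expand the smooth factor $\Psi_{ab}$ in waves $e^{\mathrm i\mathbf p\cdot\mathbf x}e^{\mathrm i\mathbf p'\cdot\mathbf y}$. Multiplication by $e^{\mathrm i\mathbf p\cdot\mathbf x}$ has norm $O((1+|\mathbf p|)^{3/2})$ on $H^{-3/2}$. It follows that $|\iint K\,d\nu\,d\nu|\lesssim\|\nu\|^2\le2\mathcal E$, with a constant involving finitely many derivatives of $\boldsymbol\psi$.

*The choice of $\boldsymbol\psi$.* On the disk, $\Xi$ equals $\int\boldsymbol\psi(\mathbf y)\cdot\hat{\mathbf z}\,d\rho(\mathbf y)$ plus an affine function. Since $\hat{\mathbf z}=2r_*\langle\mathbf e_\theta\operatorname{sgn}(\mathbf z\cdot\mathbf e_\theta)\rangle_\theta$, the gradient of this integral is

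$$\mathcal T\boldsymbol\psi(\mathbf x):=2\left\langle\mathbf e_\theta\;\mathbb E_\rho\!\left[\boldsymbol\psi(\mathbf y)\cdot\mathbf e_\theta\,\middle|\,\mathbf y\cdot\mathbf e_\theta=\mathbf x\cdot\mathbf e_\theta\right]\right\rangle_\theta .$$

With $P_j$ the Legendre polynomials, consider the gradient fields

$$\boldsymbol\psi_{jl}(\mathbf x):=\left\langle e^{\mathrm il\theta}\,\mathbf e_\theta\,P_j(\mathbf x\cdot\mathbf e_\theta/r_*)\right\rangle_\theta,\qquad |l|\le j+1,\quad l\equiv j+1 \pmod 2 .$$

Lifted to the sphere, their components are spherical harmonics of degree $j$. By the Funk–Hecke formula, the mean of such a harmonic $Y$ over the circle $\mathbf y\cdot\mathbf e_\theta=s$ is $Y(r_*\mathbf e_\theta)P_j(s/r_*)$.

Let $\gamma_{jl}$ be the $l$th Fourier coefficient of $2\cos\theta\,P_j(\cos\theta)$. Then $2\mathbf e_\theta\cdot\boldsymbol\psi_{jl}(r_*\mathbf e_\theta)=\gamma_{jl}e^{\mathrm il\theta}$, and so $\mathcal T\boldsymbol\psi_{jl}=\gamma_{jl}\boldsymbol\psi_{jl}$. The classical expansion

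$$P_j(\cos\theta)=\sum_{h=0}^j\beta_h\beta_{j-h}e^{\mathrm i(j-2h)\theta},\qquad \beta_h:=4^{-h}\binom{2h}{h}\ge\frac1{2\sqrt{h+1}},$$

shows that $\gamma_{jl}\ge1/(4j+4)$.

The $\boldsymbol\psi_{jl}$ are thus nonzero. They are orthogonal in $L^2(\rho)$, by degree for different $j$ and by rotational symmetry for different $l$. There are $j+2$ of them for each $j$. By a dimension count, those with $j\le j_0$ span the gradients of all polynomials of degree at most $j_0+1$.

Expand $\nabla\phi$ in these fields, divide each coefficient by $\gamma_{jl}$, and call the sum $\boldsymbol\psi$. By Jackson's approximation theorem, the degree-$j$ part of $\nabla\phi$ has norm $O((j+1)^{1-M}\|\phi\|_{C^M})$. Spherical harmonics satisfy $\|Y\|_\infty\le\sqrt{2j+1}\,\|Y\|_{L^2(\rho)}$, and by Markov's polynomial inequality each derivative costs a factor $O(j^2)$.

For large $M$, the series therefore converges on the closed disk with as many derivatives as we need. Extend $\boldsymbol\psi$ to the plane with comparable norms. Since $\mathcal T\boldsymbol\psi=\nabla\phi$, there is an affine function $\Lambda$ with $\Xi-\phi-\Lambda=0$ on the disk.

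*Outside the disk.* We have $|\nabla_{\mathbf x}^2K|\lesssim|\mathbf z|^{-1}$ and $|\nabla_{\mathbf x}^3K|\lesssim|\mathbf z|^{-2}$. Also, $\rho$ gives mass $O(r^{3/2})$ to every disk of radius $r$. Splitting the integral for $\nabla^2\Xi(\mathbf x)-\nabla^2\Xi(\mathbf x')$ at $|\mathbf z|=2|\mathbf x-\mathbf x'|$ shows that $\nabla^2\Xi$ is Hölder continuous with exponent $\frac12$. Taylor expansion from the edge of the disk then gives

$$|\Xi-\phi-\Lambda|\lesssim(|\mathbf x|-r_*)_+^{5/2}\lesssim\zeta\qquad(|\mathbf x|\le2).$$

Both $\mu$ and $\rho$ are centered probability measures, so $\int\Lambda\,d\nu=0$. Hence $\int\phi\,d\nu=\int\Xi\,d\nu+O(\mathcal E)$, and (III.6) completes the proof. ∎

*Proof of part (a).* Apply Lemma 3 to the components of $\mathbf b(\mathbf x_{\rm CM}+\cdot\,,t)$, and use

$$\operatorname{avg}|\mathbf g_i|\le\sqrt D+\epsilon\le\frac{\kappa D}2+\frac1{2\kappa}+\epsilon .$$

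By (III.5), for every $s\in[0,T]$,

$$\int_s^T|\dot{\mathbf x}_{\rm CM}-\mathbf f_{\rm CM}(\mathbf x_{\rm CM},t)|\,dt\lesssim\mathcal E(s)+N^{-1}+\epsilon .\tag{III.7}$$

Take $s=0$ and apply Grönwall's inequality. ∎

*The order $1/N$ is sharp.* Take $\alpha=0$ and $R=1$, so that $\mathbf b=\mathbf v$. Let $\mathbf v=-\mathbf x+\sigma|\mathbf x|^2\mathbf e_0$ on $|\mathbf x|\le4$, with $\sigma>0$ small. Consider cohesive rafts with $\mathbf x_{\rm CM}(0)=\mathbf 0$, $\mathcal E(0)\to0$ and $\epsilon\le N^{-2}$.

Put $J:=\int|\mathbf y|^2d\nu$. Then $\dot{\mathbf x}_{\rm CM}-\mathbf f_{\rm CM}(\mathbf x_{\rm CM},t)=\sigma J\mathbf e_0$, and $J(0)\to0$ by Lemma 1. Equation (III.3) gives $\operatorname{avg}\mathbf g_i\cdot\mathbf y_i=J/2+\mathcal E$. Since $S\le\frac13$ keeps $\int|\mathbf y|^2d\mu$ bounded below,

$$\dot J=2\operatorname{avg}\mathbf y_i\cdot\mathbf v(\mathbf x_i)-\kappa(J+2\mathcal E)+O(\kappa\epsilon)\le-c-\kappa J .$$

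It follows that $-\int_0^TJ\,dt\gtrsim1/N$. On the other hand, $\sigma|\int_0^TJ\,dt|\le(1+T\|\nabla\mathbf b\|_\infty)\,\mathrm{err}$. Hence $\mathrm{err}\gtrsim1/N$.

### B. The phase-space volume approach

Energy dissipation alone cannot prove part (b). A regular $N$-gon of radius close to $2/\pi$ is a cohesive equilibrium of the springs, with $S\approx1-8/\pi^2$. It stays at rest in any flow that vanishes near that circle, even if $\mathbf f_{\rm CM}\neq\mathbf 0$. An exceptional set is therefore unavoidable.

To show that it is small, we use the Coulomb energy

$$I:=\frac1{N^2}\sum_{i\ne j}\frac1{|\mathbf x_{ij}|}.$$

Since $\nabla\cdot\hat{\mathbf z}=1/|\mathbf z|$, the divergence of the vector field (III.4) on $\mathbb R^{2N}$ is at least

$$\kappa N(I-2-2\epsilon)-CN .\tag{III.8}$$

The next lemma says that a nearly balanced raft either expands phase-space volume or is close to $\rho$. It is proved in the Appendix. Put $n:=\log N$ and $\ell:=N^{-1/6}$.

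**Lemma 4.** *Let $N$ be large and $\Delta$ small. If a raft has diameter at most $2-\eta'$, $D\le\ell^5$, and $I\le2+2\epsilon+n^{-1/2}$, then $\mathcal E\lesssim(n^{-1/2}+\epsilon)^{1/4}$.*

*Proof of part (b).* Let $t_1:=Tn^{-1/8}$. Among the initial conditions considered, let $Z$ consist of those for which

$$\frac1{t_1}\int_0^{t_1}I\,dt>2+2\epsilon+\tfrac12n^{-1/2}.$$

There are no collisions, so the time-$t_1$ map is smooth and injective. By Liouville's formula and (III.8), its Jacobian on $Z$ is at least $\exp(cN^2n^{-5/8}-CN)$. All clumps remain in a fixed disk, so the image of $Z$ has volume at most $C^N$. For large $N$, the volume of $Z$ is therefore at most $\exp(-cN^2/n)$.

Now take an initial condition outside $Z$. Since $I\ge0$, the inequality $I\le2+2\epsilon+n^{-1/2}$ holds during a fraction at least $n^{-1/2}/6$ of $[0,t_1]$. By (III.5), the fraction during which $D>\ell^5$ is $O(1/(Nt_1\ell^5))=O(\ell n^{1/8})$, which is smaller.

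Lemma 4 thus applies at some time $s\le t_1$, giving $\mathcal E(s)\lesssim n^{-1/8}+\epsilon^{1/4}$. Use (III.7) on $[s,T]$, and bound its integrand by $2\|\mathbf b\|_\infty$ on $[0,s]$. Grönwall's inequality completes the proof. ∎

## IV. Discussion

Restore $L$, and write $\operatorname{sinc}x:=(\sin x)/x$. The law (III.1) multiplies a flow component of wavevector $\mathbf k$ by $\operatorname{sinc}(r_*|\mathbf k|)$. For a small raft it reads

$$\mathbf f_{\rm CM}=\mathbf b+\frac{\pi^2L^2}{96}\nabla^2\mathbf b+O(L^4).$$

This has the form of Faxén's law for a rigid sphere of radius $r_*$ [1], although the raft is flat and deformable.

The expansion accounts for the structure that SINDy found. The average over a square window of half-width $\delta$ is $\mathbf v_W=\mathbf v+\frac{\delta^2}6\nabla^2\mathbf v+O(\delta^4)$. Neglecting windage and inertia, $\xi_1\mathbf v+\xi_2\mathbf v_W$ matches the law to second order when

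$$\xi_1+\xi_2=1,\qquad \xi_2=(r_*/\delta)^2>0 .$$

The diagonal coefficients reported in Ref. [5] have $\xi_2>0$, with sums $1.001$ and $1.015$ for dataset **A**, and $1.006$ and $1.010$ for dataset **B**. This is only a consistency check, since the values of $L$ and $\delta$ are not given there.

Neither learned model class can become exact. Take $\alpha=0$, $R=1$, no wind, and $\mathbf v=\mathbf a\cos(\mathbf k\cdot\mathbf x)$ with $\mathbf a\perp\mathbf k$. A relaxed raft started with $\mathbf x_{\rm CM}=\mathbf 0$ keeps $\mathbf k\cdot\mathbf x_{\rm CM}=0$, by (II.2). By the theorem, its mean velocity tends to $\operatorname{sinc}(r_*|\mathbf k|)\,\mathbf a$ as $N\to\infty$ and $\Delta\to0$.

- **LSTM.** Along the true trajectory the network inputs are $\mathbf v=\mathbf a$, $D\mathbf v/Dt=\mathbf 0$ and $\omega=0$, whatever $|\mathbf k|$ is. The limiting velocity is $\mathbf a$ for $\mathbf k=\mathbf 0$ and zero for $|\mathbf k|=4/L$. Any function of these inputs and their history thus has mean velocity residual at least $|\mathbf a|/2-o(1)$ in one of the two flows.
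- **SINDy.** The library of Ref. [5] yields $(\mathsf C_1+\operatorname{sinc}(k_1\delta)\operatorname{sinc}(k_2\delta)\,\mathsf C_2)\mathbf a$, with constant matrices. Exactness as $|\mathbf k|\to\infty$ and $|\mathbf k|\to0$ forces $\mathsf C_1=0$ and $\mathsf C_2=\mathrm{Id}$. For $k_1=k_2$ the predicted factor is then nonnegative, whereas $\operatorname{sinc}(r_*|\mathbf k|)$ changes sign.

The theorem has limits. It is asymptotic and its constants have not been evaluated, so it does not certify an error for the 100-clump simulations of Ref. [5]. We do not claim that the logarithmic rate in part (b) is optimal. Spherical geometry and nearest-neighbor rafts (datasets **C** and **D**) are not covered.

## V. Summary and conclusions

We have derived a closed two-dimensional equation, (III.1), for the center of mass of a fully connected, cohesive eBOMB raft. It requires no training data and includes wind and inertial effects. Its error is of the sharp order $1/N$ for relaxed rafts, and tends to zero for all but a superexponentially small set of unrelaxed ones, up to an exponentially small cutoff term. The law also identifies the velocity window that the earlier SINDy library approximated. An analogous reduction for loosely connected rafts remains open.

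## Data availability

No data were generated and no simulations were run.

## Appendix: Proof of Lemma 4

Put $\chi:=n^{-1/2}+\epsilon$. The hypotheses give $I\le3$ and $\operatorname{avg}|\mathbf g_i|\lesssim\chi$. Define

$$q_s(\mathbf x):=\int\frac{s\,d\mu(\mathbf y)}{s^2+|\mathbf x-\mathbf y|^2},\qquad \mathsf H_i^s:=\mathrm{Id}-\frac1N\sum_{j:\,|\mathbf y_{ij}|>2s}\frac{\mathrm{Id}-\hat{\mathbf y}_{ij}\hat{\mathbf y}_{ij}^{\top}}{|\mathbf y_{ij}|}.$$

The stiffness matrix of clump $i$ is $\mathsf H_i:=\mathsf H_i^0$. It satisfies $\mathsf H_i\le\mathsf H_i^s$ and $\operatorname{tr}\mathsf H_i=2-U_i$, where $U_i:=N^{-1}\sum_{j\neq i}|\mathbf y_{ij}|^{-1}$. Let $\lambda_i\le1$ be its larger eigenvalue. Let $p_i$ be the sum of the absolute values of its negative eigenvalues, and put $p:=\operatorname{avg}p_i$. Then

$$U_i\le2+p_i,\qquad p\le2\operatorname{avg}(\lambda_i)_++I-2.\tag{A.1}$$

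We use Jones's traveling salesman theorem [14]. For a bounded set $E\subset\mathbb R^2$ and a dyadic square $Q$ of side $s_Q$, let $w_Q$ be the width of the thinnest strip containing the part of $E$ in the concentric square $3Q$. The theorem states that $E$ lies on a curve of length at most

$$C\Big(\operatorname{diam}E+\sum_Qw_Q^2/s_Q\Big),$$

whenever this is finite, with $C$ an absolute constant.

**Step 1: The raft is nearly stable, $p\lesssim\chi$.** We show that clumps with positive stiffness lie near a short curve, which can carry little mass when $I$ is bounded.

For $|\mathbf y_{ji}|\le s\le5$,

$$|\mathbf G_j-\mathbf G_i-(\mathsf H_i^s+\mathsf M_i)\mathbf y_{ji}|\lesssim s\,q_s(\mathbf y_i),\tag{A.2}$$

where $\mathsf M_i:=N^{-1}\sum_l\nabla\mathbf m(\mathbf y_{il})$ is symmetric with norm at most $\epsilon$. Indeed, a clump at distance $r>2s$ from $\mathbf y_i$ contributes a Taylor remainder $O(s^2/(Nr^2))$, and each nearer clump contributes at most $2/N$. The remainder from $\mathbf m$ is $O(s^2)$, and $s\lesssim q_s(\mathbf y_i)$.

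For $0<a\le1$, let

$$B_a:=\{\mathbf y_i:\ \lambda_i\ge a+\epsilon,\ |\mathbf G_i|\le\ell^2\}.$$

If $\mathbf y_i\in B_a$, then $\mathsf H_i^s+\mathsf M_i$ has an eigenvalue at least $a$. Project (A.2) on the corresponding eigenvector. This shows that the points of $B_a$ within distance $s$ of $\mathbf y_i$ lie in a strip of width $O((\ell^2+sq_s(\mathbf y_i))/a)$.

Apply Jones's theorem to a maximal $\ell$-separated subset $E$ of $B_a$. Squares with $s_Q<\ell/5$ have $w_Q=0$, and those with $s_Q>1$ contribute $O(1)$ in total. For the others, use the strip bound with $s=5s_Q$. If $\mathbf y_i\in3Q$, then $q_{5s_Q}(\mathbf y_i)\lesssim q_{s_Q}(\mathbf x)$ for all $\mathbf x\in Q$. At most $O(s^{-2})$ squares of side $s$ matter, so the remaining contribution is at most

$$\frac C{a^2}\sum_{s}\left(\frac{\ell^4}{s^3}+\frac1s\int q_s^2\,d\mathbf x\right),$$

summed over dyadic $s\in[\ell/5,1]$. Writing $r=|\mathbf y-\mathbf y'|$ and integrating in $\mathbf x$ first,

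$$\sum_s\frac1s\int q_s^2\,d\mathbf x\lesssim\iint\sum_s\frac{s\log(2+r/s)}{s^2+r^2}\,d\mu(\mathbf y)\,d\mu(\mathbf y')\lesssim I+\frac1{N\ell}\lesssim1 .$$

Thus $B_a$ lies within distance $\ell$ of a curve of length $O(a^{-2})$.

For $4\ell\le r\le1$, we can therefore partition $B_a$ into $O(1/(a^2r))$ sets of diameter at most $r$. By the Cauchy–Schwarz inequality, the pairs in $B_a\times B_a$ at distance at most $r$ have $\mu\otimes\mu$ measure $\gtrsim a^2r\,\mu(B_a)^2$. Integrating against $dr/r^2$ and using (A.1),

$$a^2n\,\mu(B_a)^2\lesssim\frac1N\sum_{\mathbf y_i\in B_a}\left(U_i+\frac1{N\ell}\right)\le3\mu(B_a)+p .$$

Hence $\mu(B_a)\lesssim1/(a^2n)+a^{-1}\sqrt{p/n}$.

The fraction of clumps with $|\mathbf G_i|>\ell^2$ is at most $D/\ell^4\le\ell$. Therefore

$$\operatorname{avg}(\lambda_i)_+\le\chi+\ell+\int_{n^{-1/2}}^1\mu(B_a)\,da\lesssim\chi+\sqrt{p/n}\,\log n .$$

Inserting this in (A.1) gives $p\lesssim\chi+(\log n)^2/n\lesssim\chi$.

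**Step 2: The raft is nearly axisymmetric.** Since

$$\int_\ell^{\sqrt\ell}\operatorname{avg}q_s(\mathbf y_i)\,\frac{ds}s\le\frac\pi2I+\frac1{N\ell},$$

we can fix $s\in[\ell,\sqrt\ell]$ with $\operatorname{avg}q_s(\mathbf y_i)\lesssim1/n$.

Let $V(\mathbf x):=\frac12|\mathbf x|^2-\int|\mathbf x-\mathbf y|\,d\mu(\mathbf y)$. Then

$$\tfrac12\mathbf h\cdot\mathsf H_i\mathbf h-Cs^2q_s(\mathbf y_i)\le V(\mathbf y_i+\mathbf h)-V(\mathbf y_i)-\mathbf g_i\cdot\mathbf h\le\tfrac12|\mathbf h|^2 .\tag{A.3}$$

The upper bound holds for all $\mathbf h$, by convexity of the distance. The lower bound holds for $|\mathbf h|\le s$. To see this, expand to second order for clumps at distance $r>2s$, with remainder $O(s^3/(Nr^2))$. Bound each nearer contribution by $2s/N$, and use $\mathsf H_i^s\ge\mathsf H_i$.

Let $\mu_\theta$ be $\mu$ rotated by an angle $|\theta|\le s/2$. The displacements are $\mathbf h_i=\sin\theta\,\mathbf y_i^\perp+(\cos\theta-1)\mathbf y_i$. The springs exert no net torque, so $\operatorname{avg}\mathbf g_i\cdot\mathbf h_i=O(s^2\chi)$. By (A.3) and Step 1,

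$$\|\mu_\theta-\mu\|^2=-2\int V\,d(\mu_\theta-\mu)\lesssim s^2\chi .$$

Any rotation is a product of $O(1/s)$ such rotations, and the norm is rotation invariant. Hence the angular average $\bar\mu$ satisfies $\|\bar\mu-\mu\|\lesssim\sqrt\chi$.

Let $\bar V$ be the angular average of $V$. Then $(V-\bar V)(\mathbf x)$ is the inner product of $\mu-\bar\mu$ with $\delta_{\mathbf x}-\delta_{\mathbf 0}$, whose norm is $\sqrt{2|\mathbf x|}$. Consequently

$$|V-\bar V|\lesssim\sqrt\chi\qquad(|\mathbf x|\le4).\tag{A.4}$$

**Step 3: $V$ is nearly subharmonic.** We have $\nabla^2V=2-U$, where $U(\mathbf x):=\int|\mathbf x-\mathbf y|^{-1}d\mu(\mathbf y)$. Call $i$ *good* if $U_i+5q_s(\mathbf y_i)\le2+\sqrt\chi$. By (A.1), Step 1 and the choice of $s$, all but a fraction $O(\sqrt\chi)$ of the clumps are good.

Embed the plane in $\mathbb R^3$ and set

$$W(\mathbf x):=\frac1N\sum_{i\ \rm good}\min\left(|\mathbf x-\mathbf y_i|^{-1},s^{-1}\right).$$

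On the ball of radius $s$ about a good $\mathbf y_i$, splitting the sum at distance $2s$ gives $W\le U_i+5q_s(\mathbf y_i)$. Outside these balls, $W$ is harmonic and decays at infinity. The maximum principle gives $W\le2+\sqrt\chi$ everywhere.

On the plane, $U\ge W$ and $\int_{|\mathbf x|\le4}(U-W)\,d\mathbf x\lesssim\sqrt\chi+s\lesssim\sqrt\chi$. So the negative part of $\nabla^2V$ has integral $O(\sqrt\chi)$ over that disk. The function

$$\varphi(r):=r\bar V'(r)=\frac1{2\pi}\int_{|\mathbf x|<r}\nabla^2V\,d\mathbf x$$

therefore satisfies $\varphi(0)=0$ and

$$\varphi(r')\le\varphi(r)+C\sqrt\chi\qquad(0\le r'\le r\le4).\tag{A.5}$$

**Step 4: The excess energy is small.** Put $r_i:=|\mathbf y_i|$ and $\sigma:=\chi^{1/4}$. Use the upper bound in (A.3) with $\mathbf h=\sigma\mathbf y_i$, together with (A.4) and (A.5):

$$\left(\varphi(r_i)-C\sqrt\chi\right)\log(1+\sigma)\le\bar V((1+\sigma)r_i)-\bar V(r_i)\le2\sigma|\mathbf g_i|+C\sigma^2 .$$

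By (A.5), it follows that $r\bar V'(r)\le C(|\mathbf g_i|+\sigma)$ for all $r\le r_i$.

In the other direction, (A.5) and $|\nabla V|\le3$ give $\bar V'(r)\ge-\min(3,C\sqrt\chi/r)$ for $r\le2$. The integral of this minimum is $O(\sigma)$. Combining the two bounds,

$$\bar V(r_i)-\bar V(r)\le C(|\mathbf g_i|+\sigma)\log(4/r)\qquad(0<r\le r_*).$$

Average over $i$, and integrate in $r=|\mathbf y|$ against $\rho$. With (A.4), this gives $\int V\,d\nu\le C\sigma$. Finally, by (III.2),

$$\int V\,d\nu=\int\zeta\,d\mu+\|\nu\|^2\ge\mathcal E .$$

Hence $\mathcal E\lesssim\chi^{1/4}$. ∎
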